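\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Int{\operatorname{Int}}
\newcommand\pr{\operatorname{pr}}

\begin{document}

\title[Products with the Interval]{The Large Inductive Dimension\\ of the Product of a Compact Space\\ with the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product inequality for the dimension $\Ind$ of compact Hausdorff spaces is shown to fail even when one factor
is the interval $I$. A compact space $X$ with $\Ind X=2$ and $\Ind(X\times I)=4$ is constructed, and the difference
$\Ind(X\times I)-\Ind X$ is shown to be unbounded on separable first countable continua. On the other hand,
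$\ind(X\times I)\le\ind X+1$ and $\Ind(X\times I)\le 2\Ind X$ for every compact $X$ of positive dimension.
\end{abstract}

\maketitle

Below, a compactum is a compact Hausdorff space, not necessarily metrizable, and all maps are continuous. We write
$I=[0,1]$ and $J=[-1,1]$.

Our references for dimension theory and for cohomology are the books~\cite{Eng} and~\cite{Bre}. Cohomology always
means \v Cech cohomology with coefficients in $\mathbb Z_2$.

The covering dimension of a product of nonempty compacta does not exceed the sum of the dimensions of the factors,
and Morita~\cite{Mor} proved that $\dim(X\times I)=\dim X+1$. Pasynkov~\cite{Pas} obtained the inequality
\begin{equation}
\label{prod}
\Ind(X\times Y)\le\Ind X+\Ind Y
\end{equation}
and its analogue for $\ind$ under the assumption that the finite sum theorem holds in both factors. The sum theorem
fails for general compacta, as was shown by Lokutsievskii~\cite{Lok}. In 1972, Filippov~\cite{Fil} constructed
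compacta $X$ and $Y$ with $\Ind X=1$, $\Ind Y=2$, and $\ind(X\times Y)=4$; Malykhin~\cite{Mal} later made the
one-dimensional factor linearly ordered. For estimates which do not require the sum theorem, see~\cite{CK}. Both
factors in these examples are nonmetrizable. To our knowledge, it has remained unknown whether \eqref{prod} holds
when one factor is metrizable, even in the simplest case: is it true that $\Ind(X\times I)\le\Ind X+1$ for every
compactum~$X$?

We answer this question in the negative and show that the excess can be arbitrarily large. For the dimension $\ind$,
the answer turns out to be positive. Our main results are the following three theorems.

\begin{theorem}
\label{t1}
There exists a compactum $X$ such that $\dim X=\ind X=\Ind X=2$ and $\Ind(X\times I)=4$.
\end{theorem}

\begin{theorem}
\label{t2}
For every integer $r\ge1$, there exists a connected separable first countable compactum $X$ such that
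\[
\dim X=\ind X=\Ind X=4r+2\quad\text{and}\quad \Ind(X\times I)\ge 5r+3.
\]
\end{theorem}

\begin{theorem}
\label{t3}
For any compactum $X$, we have $\ind(X\times I)\le\ind X+1$. If $\Ind X=n\ge1$, then $\Ind(X\times I)\le 2n$.
\end{theorem}

By Theorem~\ref{t3}, the number $2$ in Theorem~\ref{t1} cannot be decreased, and the number $4$ cannot be increased.

Recall that a closed set $P\subseteq Z$ is a \emph{partition} between sets $E$ and $F$ if $Z\setminus P$ is the
union of disjoint open sets $U\supseteq E$ and $V\supseteq F$, the \emph{sides} of $P$. A map of compacta is
\emph{light} if its fibers are totally disconnected. We freely use the following classical facts about compacta:
$\dim\le\ind\le\Ind$; the dimension $\Ind$ is monotone with respect to closed subspaces; $\ind Z\le1$ implies
$\Ind Z\le 1$; and $\ind Z\le\ind Y$ whenever there is a light map $Z\to Y$. Since every $k$-dimensional metrizable
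compactum admits a light map to $I^k$, Theorems~\ref{t2} and~\ref{t3} have the following consequence.

\begin{corollary}
Let $Y$ be a finite-dimensional metrizable compactum containing an arc. Then $\ind(X\times Y)\le\ind X+\ind Y$ for
all compacta $X$, whereas $\Ind(X\times Y)$ can exceed $\Ind X+\Ind Y$ by an arbitrarily large amount.
\end{corollary}

In both constructions, $X$ is mapped onto a sphere, and partitions of small dimension are forced to follow a fixed
countable system of hypersurfaces. The product of the sphere with $I$ contains a disk whose projection crosses
itself, and no single hypersurface can follow this projection. Before giving the proofs, we introduce two notions.

\begin{definition}
Let $B$ be the sphere $S^n$. A \emph{generic system} on $B$ is a family of smooth functions
$f_\sigma\colon B\to\mathbb R$, indexed by the nonempty finite sequences of positive integers, such that
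\begin{enumerate}
\item[(a)] for every finite sequence $\sigma$, possibly empty, the functions $f_{\sigma i}$, $i=1,2,\dots$, are dense
in $C(B)$;
\item[(b)] $0$ is a regular value of $(f_{\sigma_1},\dots,f_{\sigma_k})$ whenever $\sigma_1,\dots,\sigma_k$ are
distinct.
\end{enumerate}
\end{definition}

Generic systems exist. Indeed, start with smooth functions satisfying (a), enumerate them, and use Sard's theorem to
secure (b) step by step, subtracting from $f_{\sigma i}$ a constant of modulus less than $1/i$. We fix a generic
system on each sphere.

Let $|\sigma|$ be the length of $\sigma$. We denote by $B_\sigma$ the set of common zeros of the functions $f_\tau$,
where $\tau$ runs over the nonempty initial segments of $\sigma$. Thus, $B_\varnothing=B$, and each $B_\sigma$ is
empty or a closed manifold of dimension $n-|\sigma|$. The sets $B_\sigma$ with $|\sigma|=1$ are called \emph{walls}.
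At most $n$ of the functions vanish at any given point; in particular, each point belongs to only finitely many sets
$B_\sigma$. By $\pr$ we denote the projection $B\times I\to B$.

\begin{definition}
A map $q$ of a compactum $M$ to $J^m$ is \emph{essential} if the homomorphism
$q^*\colon H^m(J^m,\partial J^m)\to H^m(M,q^{-1}(\partial J^m))$ is nonzero. The latter group is the compactly
supported group $H^m_c(M^\circ)$, where $M^\circ=q^{-1}(J^m\setminus\partial J^m)$.
\end{definition}

The next statement collects standard properties of such maps.

\begin{statement}
\label{s1}
Let $q=(q_1,\dots,q_m)\colon M\to J^m$ be essential.
\begin{enumerate}
\item[\rm(a)] If $m\ge2$ and $P$ is a partition between $q_1^{-1}(1)$ and $q_1^{-1}(-1)$, then $(q_2,\dots,q_m)$ is
essential on $P$.
\item[\rm(b)] If $M$ is metrizable, $O$ is open, and $\dim O<m$, then $q$ is essential on $M\setminus O$.
\item[\rm(c)] If $M$ is metrizable, $D$ is closed, $\dim D\le m-2$, and $M\setminus D$ is the union of disjoint open
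sets $O_i$, then $q$ is essential on some $\overline{O_i}$.
\end{enumerate}
\end{statement}

\begin{proof}
(a) The image of the generator under $q^*$ is $\alpha\smile\beta$, where the classes $\alpha\in H^1(M,G_1)$ and
$\beta\in H^{m-1}(M,G)$ are induced by $q_1$ and $(q_2,\dots,q_m)$, and $G_1$ and $G$ are the preimages of the
corresponding boundaries. Suppose that $\beta$ vanishes on $P$. Then it vanishes on a closed neighborhood $N$ of $P$
disjoint from $G_1$, so it comes from $H^{m-1}(M,G\cup N)$. Since $P$ is a partition, $q_1$ is homotopic relative to
$G_1$ to a function taking only the values $\pm1$ outside $\Int N$. Hence $\alpha$ comes from
$H^1(M,M\setminus\Int N)$, and $\alpha\smile\beta=0$, a contradiction.

(b) We have $H^m_c(O\cap M^\circ)=0$, so the restriction $H^m_c(M^\circ)\to H^m_c(M^\circ\setminus O)$ is injective.

(c) The groups $H^{m-1}_c$ and $H^m_c$ of $D\cap M^\circ$ vanish. Therefore,
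$H^m_c(M^\circ)\cong\bigoplus_iH^m_c(O_i\cap M^\circ)$, and restriction to $O_i\cup D$ corresponds to projection onto
the $i$th summand. Thus, $q$ is essential on some $O_i\cup D$. It remains to remove $D\setminus\overline{O_i}$ by
using~(b).
\end{proof}

The following statement is a form of van Kampen's intersection obstruction.

\begin{statement}
\label{s2}
Let $B=S^{2e}$, where $e\ge1$. There exist a set $W\subseteq B\times I$ and a homeomorphism
$q=(q',q'')\colon W\to J^{e+1}\times J^e$ with the following property: if $L\subseteq W$ is closed and $q''$ is
essential on $L$, then $\pr L$ is contained in no wall.
\end{statement}

\begin{proof}
Identify the complement of a point of $B$ with $\mathbb R^{2e}$, endowed with the maximum norm. By general position,
there is a smooth embedding $w\colon J^e\to\mathbb R^{2e}\times(0,1)$ which maps two disjoint subcubes $\Delta_1$ and
$\Delta_2$ affinely onto $J^e\times\{0\}\times\{1/3\}$ and $\{0\}\times J^e\times\{2/3\}$. Its normal bundle is
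trivial. Let $W$ be a closed tubular neighborhood with bundle projection $q''$, so thin that $\pr$ and $\pr wq''$
differ on $W$ by less than $1/3$.

Let $q''$ be essential on $L$. Put $L_i=L\cap(q'')^{-1}(\Delta_i)$, and define $a_i\colon L_i\to J^e$ by
$\pr wq''=(a_1,0)$ on $L_1$ and $\pr wq''=(0,a_2)$ on $L_2$. The maps $a_i$ are essential, because the inclusion of
the interior of $\Delta_i$ in that of $J^e$ induces an isomorphism of the groups $H^e_c$. By the K\"unneth formula,
the map
\[
a\colon L_1\times L_2\to J^{2e},\qquad a(x,y)=(a_1(x),-a_2(y)),
\]
is essential as well.

Suppose that $\pr L$ lies in a wall. Pushing along the gradient of the defining function, we obtain a map $h$ which
moves the points of $\pr L_2$ off this wall by less than $1/3$. The map $(x,y)\mapsto\pr x-h(\pr y)$ omits $0$ and
differs from $a$ by less than $1$. During the linear homotopy between these two maps, the image of
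$a^{-1}(\partial J^{2e})$ avoids $0$. This contradicts the essentiality of~$a$.
\end{proof}

The first example uses the method of Vop\v enka~\cite{Vop} and Chatyrko~\cite{Cha}, in which uncountably many
compacta converge to a base space. As in Filippov's example~\cite{Fil}, the extra dimension comes from the failure of
the sum theorem.

\begin{statement}[\cite{Lok}; see also {\cite[Sec.~2.2]{Eng}}]
\label{s3}
There exists a compactum $\Lambda$ with $\Ind\Lambda=2$ which is the union of closed subspaces $\Lambda_0$ and
$\Lambda_1$ with $\Ind\Lambda_0=\Ind\Lambda_1=1$.
\end{statement}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $B=S^2$. The walls are closed curves, possibly disconnected. Two of them meet in a finite set, and no three have
a common point. A point lying on two walls is called a \emph{crossing}.

Let $K_0$ be the countable compactum consisting of isolated points $\kappa_{ml}$, points $\kappa_m=\lim_l\kappa_{ml}$,
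and a point $\infty$ to which the sets $\{\kappa_m,\kappa_{m1},\kappa_{m2},\dots\}$ converge. Let $K=K_0\cup K_1$,
where $K_1$ is a second copy of $K_0$ and $K_0\cap K_1=\{\infty\}$. We set
\[
Y=(K_0\times\Lambda_0)\cup(K_1\times\Lambda_1)\subseteq K\times\Lambda .
\]
Multiplying a compactum by a zero-dimensional compactum does not raise $\Ind$. Indeed, given two disjoint closed
sets, split the zero-dimensional factor into finitely many clopen pieces over each of which these sets have disjoint
projections to the other factor, and apply induction. Thus, $\Ind Y\le2$.

Consider a map $s\colon K\to B$, and let $p=s(\infty)$. We say that $K_i$ \emph{avoids} the wall $f^{-1}(0)$ if $fs$
is everywhere positive or everywhere negative on $K_i\setminus\{\infty\}$. The map $s$ is \emph{admissible} if each
wall through $p$ is avoided by at least one of $K_0$ and $K_1$, and by both of them in the case where $p$ is not a
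crossing.

For each pair $a=(s,\xi)$, where $s$ is admissible and $\xi<\omega_1$, take a copy $Y_a$ of $Y$. Let $X$ be the
disjoint union of $B$ and all $Y_a$. Define $\pi\colon X\to B$ to be the identity on $B$ and
$\pi(\kappa,\lambda)=s(\kappa)$ on $Y_{(s,\xi)}$. A base of $X$ consists of the open subsets of the spaces $Y_a$ and
the sets $\pi^{-1}(O)$, where $O$ is open in $B$, with finitely many $Y_a$ removed. Then $X$ is a compactum
containing $B$, so $\dim X\ge2$.

\emph{Let us show that $\Ind X\le2$.} Partitions will be built by the following rule. Let $E$ and $F$ be disjoint
closed subsets of a closed set $Z\subseteq X$, and let $g\colon B\to\mathbb R$ be positive on $E\cap B$ and negative
on $F\cap B$. By compactness, $g\pi$ is positive on $E\cap Y_a$ and negative on $F\cap Y_a$ for all $a$ outside a
finite exceptional set, which we may enlarge. Choose a partition $P_a$ in $Z\cap Y_a$ between the traces of $E$ and
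$F$ if $a$ is exceptional, and between the traces of $\{g\pi>0\}$ and $\{g\pi<0\}$ otherwise. Then
\[
P=\bigl(Z\cap g^{-1}(0)\bigr)\cup\bigcup_aP_a
\]
is a partition in $Z$ between $E$ and $F$.

First, apply this rule to $Z=X$, taking for $g$ a function $f$ which defines a wall $C$. For exceptional $a$, choose
$P_a$ with $\Ind P_a\le1$. For any other $a=(s,\xi)$, let $p=s(\infty)$, and let $H_a$ be the set of nonisolated
points of $K\setminus\{\infty\}$ at which $fs=0$. If $f(p)\ne0$, then $H_a$ is finite, and we put
$P_a=Y\cap(H_a\times\Lambda)$. If $f(p)=0$, choose $i$ so that $K_{1-i}$ avoids $C$ and put
\[
P_a=(H_a\cup\{\infty\})\times\Lambda_i .
\]
These are partitions of the required kind. The slices over the isolated zeros of $fs$ can be assigned to either
side, and in the second case $\{\infty\}\times(\Lambda\setminus\Lambda_i)$ is assigned to the side containing the
slices over $K_{1-i}\setminus\{\infty\}$. In all cases, $\Ind P_a\le1$.

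Now apply the rule to the resulting set $Z=P$, keeping the previous exceptional indices exceptional. Since
$P\cap B=C$, we can choose $g$ so that $C\cap g^{-1}(0)$ is finite and contains no crossings. For nonexceptional $a$,
the empty set is a partition in $P_a$ between $\{g\pi>0\}$ and $\{g\pi<0\}$. Indeed, if $f(p)=g(p)=0$, then $p$ is
not a crossing, so $H_a=\varnothing$ and $g\pi=0$ on $P_a$. Otherwise, the zeros of $g\pi$ in $P_a$ form a union of
slices over points of $H_a$, and these slices are open in $P_a$. We thus obtain a partition in $P$ consisting of a
finite set and finitely many disjoint zero-dimensional compacta. Hence $\Ind P\le1$ and $\Ind X\le2$.

\emph{Let us show that $\Ind(X\times I)\ge4$.} Suppose that $\Ind(X\times I)\le3$. Take $W\subseteq B\times I$ and
$q=(q_1,q_2,q_3)$ from Statement~\ref{s2} with $e=1$. Let $M_1$ be a partition in $X\times I$ between the faces
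$q_1=\pm1$ of $W$, with sides $U_1$ and $V_1$, such that $\Ind M_1\le2$. The set $M_1\cap W$ is nowhere dense in $W$,
so
\[
T=\overline{U_1\cap W}\cap\overline{V_1\cap W}\subseteq M_1
\]
is a partition in $W$ between these faces. It separates every connected open subset of $W$ which it meets; hence all
nonempty open subsets of $T$ have dimension at least $2$. Let $M_2$ be a partition in $M_1$ between the sets
$T\cap q_2^{-1}(\pm1)$, with sides $U_2$ and $V_2$, such that $\Ind M_2\le1$. Then $M_2\cap T$ is nowhere dense in
$T$, and
\[
L=\overline{U_2\cap T}\cap\overline{V_2\cap T}
\]
is a partition in $T$ between the same sets. By Statement~\ref{s1}(a), $q''=q_3$ is essential on $L$.

Let $(z_m)$ be a sequence in $L$ with $\pr z_m\to p$. Within distance $1/m$ of $z_m$, choose points $z(\kappa_m)$ and
$z(\kappa_{ml})$ as follows. The point $z(\kappa_m)$ lies in $U_2\cap T$ for even $m$ and in $V_2\cap T$ for odd $m$.
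The points $z(\kappa_{ml})$ converge to $z(\kappa_m)$ and lie alternately in $U_1\cap W$ and $V_1\cap W$. Write
$z(\kappa)=(s(\kappa),t(\kappa))$ and put $s(\infty)=p$. We say that the map $s\colon K_0\to B$ so obtained
\emph{follows} $(z_m)$, and similarly for $K_1$. If the function defining a wall has a constant nonzero sign on the
points $\pr z_m$, then the choice can be made so that this wall is avoided.

Suppose that $s$ is admissible and $s|K_i$ follows $(z_m)$. We claim that the following holds for all but countably
many $\xi$:
\begin{itemize}
\item[$(*)$] if $(p,t)$ is a cluster point of both $(z_{2m})$ and $(z_{2m+1})$, then $M_2$ contains the subset
$\{\infty\}\times\Lambda_i\times\{t\}$ of $Y_{(s,\xi)}\times I$.
\end{itemize}
Indeed, any neighborhood of $z(\kappa)$ in $X\times I$ contains the subset
$S_\kappa=\{\kappa\}\times\Lambda_i\times\{t(\kappa)\}$ of $Y_{(s,\xi)}\times I$ for all but finitely many $\xi$.
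Thus, after countably many $\xi$ are discarded, the sets $S_{\kappa_{ml}}$ lie alternately in $U_1$ and $V_1$, whence
$S_{\kappa_m}\subseteq M_1$. After countably many more are discarded, the sets $S_{\kappa_m}$ lie alternately in $U_2$
and $V_2$. This gives $(*)$, from which we draw two conclusions.

First, every point $z=(p,t)$ of $L$ has a neighborhood in $L$ which projects into a wall. Suppose not. Then, for each
wall through $p$, there is a sequence in $L$ converging to $z$ on whose projection the defining function has a
constant nonzero sign. If $p$ is a crossing, let $s|K_0$ and $s|K_1$ follow the two such sequences, avoiding the
respective walls. If $p$ lies on one wall, let both follow the corresponding sequence and avoid the wall. If $p$ lies
on no wall, let both follow the constant sequence $z$. The map $s$ is admissible, and by $(*)$ the set $M_2$ contains
a copy of $\Lambda$. This contradicts $\Ind M_2\le1$.

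Second, $L$ contains no nondegenerate segment $\{p\}\times I'$ with $p$ a crossing. Suppose that it does. Let $s|K_0$
follow a sequence whose even terms and odd terms are both dense in this segment, and let $s$ map
$K_1\setminus\{\infty\}$ into one of the four open quadrants at $p$. Then $s$ is admissible, and by $(*)$ the set
$M_2$ contains a copy of $\Lambda_0\times I'$. The latter has covering dimension $2$ by Morita's theorem, which is
again a contradiction.

Since $q_3$ is essential on $L$, some component $\Gamma$ of $L$ meets both faces $q_3=\pm1$, and $q_3$ is essential
on $\Gamma$. By the first conclusion, the interiors in $\Gamma$ of the sets $\Gamma\cap\pr^{-1}(C)$, where $C$ is a
wall, cover $\Gamma$. They are pairwise disjoint by the second conclusion, because any nonempty open subset of $\Gamma$
contains a nondegenerate continuum. Hence $\pr\Gamma$ lies in one wall, contrary to Statement~\ref{s2}.

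Thus, $\Ind(X\times I)\ge4$. The reverse inequality is given by Theorem~\ref{t3}, which is proved independently
below.
\end{proof}

For Theorem~\ref{t2}, we fix $r\ge1$ and set
\[
e=2r+1,\qquad n=2e,\qquad j=r+2,\qquad B=S^n .
\]
Note that $n-2j+1=e-2\ge1$. Let $W$ and $q$ be as in Statement~\ref{s2}. For $p\in B$, let $\Sigma_p$ be the union of
$\{p\}$ and the finitely many sets $B_\sigma$ with $|\sigma|=j$ that contain $p$.

\begin{definition}
A point $(p,t)$ of a closed set $L\subseteq W$ is \emph{regular} if some neighborhood of this point in $L$ projects
into $\Sigma_p$. The set of all other points of $L$ is denoted by $N(L)$.
\end{definition}

Each point $p'\in\Sigma_p$ has a neighborhood in $\Sigma_p$ contained in $\Sigma_{p'}$. Therefore, $N(L)$ is closed.

\begin{statement}
\label{s4}
If $q''$ is essential on a closed set $L\subseteq W$, then $\pr N(L)$ has the cardinality of the continuum.
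\end{statement}

\begin{proof}
Remove from $L$ the union of all its open subsets of dimension at most $e-2$. This does not enlarge $N(L)$. By the
countable sum theorem and Statement~\ref{s1}(b), we may thus assume that every nonempty open subset of $L$ has
dimension greater than $e-2$. Suppose that the compact set $\pr N(L)$ is countable. Then $\dim N(L)\le1$.

Let $R$ be the union of the sets $(B_\sigma\cap B_\tau)\times I$, where $\sigma$ and $\tau$ have length $j$ and
different first terms. Each such intersection is defined by $2j$ distinct functions of the system, so
$\dim R\le n-2j+1=e-2$. Let $O_i$ be the set of points having a neighborhood in $L$ which projects into a finite
union of sets $B_\sigma$ such that $|\sigma|=j$ and $\sigma$ begins with $i$. For $i\ne k$, the open set
$O_i\cap O_k$ lies in $R$ and is therefore empty.

Put $D=L\setminus\bigcup_iO_i$, and consider a regular point $(p,t)\in D$. No neighborhood of it lies in
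$\{p\}\times I$, so $\Sigma_p$ is a union of sets $B_\sigma$ containing $p$. Their indices cannot all have the same
first term; hence $(p,t)\in R$. Thus, $D\subseteq N(L)\cup R$ and $\dim D\le e-2$. By Statement~\ref{s1}(c), $q''$ is
essential on some $\overline{O_i}$. This set projects into a wall, which contradicts Statement~\ref{s2}.
\end{proof}

We also need a simple sum theorem.

\begin{statement}
\label{s5}
Let $C$ be a closed metrizable subspace of a compactum $M$, and let $M\setminus C$ be the union of disjoint compact
open sets $M_1,M_2,\dots$\,. If $\dim C\le l$ and $\Ind M_i\le l$ for all $i$, then $\Ind M\le l$.
\end{statement}

\begin{proof}
We use induction on $l$, the case $l=-1$ being trivial. Given disjoint closed sets $E$ and $F$, choose a function
$g\colon M\to J$ equal to $1$ on $E$ and to $-1$ on $F$ such that $\dim(C\cap g^{-1}(0))\le l-1$; it suffices to
define $g$ on $C$ and extend it. In $M_i$, choose a partition $P_i$ between $\{g\ge1/i\}$ and $\{g\le-1/i\}$ with
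$\Ind P_i\le l-1$. Then $(C\cap g^{-1}(0))\cup\bigcup_iP_i$ is a partition between $E$ and $F$, and the induction
hypothesis applies to it.
\end{proof}

The second example is a resolution of $B$ in the sense of Fedorchuk~\cite{Fed}.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $Q$ be a cube of dimension $n-j+1=3r+1$. Fix a point $o\in Q$ and a dense sequence $(c_i)$ in $Q$.

There are continuum many closed sets $L\subseteq W$ on which $q''$ is essential. Using Statement~\ref{s4} and
transfinite induction, we assign to them pairwise distinct points $p_L\in\pr N(L)$. For $p=p_L$, choose points
$(b_i,t_i)\in L$ converging to a point $(p,t)$ such that $b_i\notin\Sigma_p$. Passing to a subsequence, we may assume
that the $b_i$ are distinct and that each function of the system which vanishes at $p$ has a constant sign (positive,
negative, or zero) on them. Choose disjoint closed balls $D_i\not\ni p$ centered at $b_i$ and converging to $p$, so
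small that the nonzero signs persist on them. Let $Q_p=Q$, and let $\varphi_p\colon B\setminus\{p\}\to Q$ be a map
equal to $o$ outside the interiors of the balls and satisfying $\varphi_p(b_i)=c_i$. For all other $p\in B$, put
$Q_p=\{o\}$ and $\varphi_p\equiv o$.

Let $X=\bigcup_{p\in B}\{p\}\times Q_p$, with projection $\pi\colon X\to B$. Define $\psi_p\colon X\to Q_p$ by
\[
\psi_p(p,y)=y,\qquad \psi_p(b,y)=\varphi_p(b)\quad\text{for } b\ne p .
\]
The maps $\pi$ and $\psi_p$ identify $X$ with a closed subset of $B\times\prod_pQ_p$, and we give $X$ the
corresponding compact topology. The sets $\pi^{-1}(O)\cap\psi_p^{-1}(O')$, where $O\ni p$ and $O'\ni y$ are open,
form a base at $(p,y)$. Each of them contains the preimage of a nonempty open subset of $B$. Thus, $X$ is first
countable and separable. The fibers of $\pi$ are cubes and points. By the Vietoris--Begle theorem, $\pi$ and
$\pi\times\mathrm{id}_I$ induce cohomology isomorphisms over all closed pairs. In particular, $X$ is connected and
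$\dim X\ge n$.

\emph{Let us show that $\Ind(X\times I)\ge5r+3$.} Suppose that $\Ind(X\times I)\le5r+2$. The map
$q\circ(\pi\times\mathrm{id}_I)$ is essential on the preimage of $W$. Applying Statement~\ref{s1}(a) to $e+1=2r+2$
successive partitions, we obtain a closed subset $M$ of this preimage such that $\Ind M\le3r$ and
$q''\circ(\pi\times\mathrm{id}_I)$ is essential on $M$. Then $q''$ is essential on the image $L$ of $M$ in $W$.
Consider $p=p_L$ and the points $(b_i,t_i)$ chosen for $L$. There are points $(x_i,t_i)\in M$ with $\pi(x_i)=b_i$,
and $\psi_p(x_i)=c_i$ for them. These points accumulate at every point of $\{p\}\times Q\times\{t\}$. Hence $M$
contains a cube of dimension $3r+1$, a contradiction.

\emph{Let us show that $\Ind X\le n$.} We say that $\sigma$ is \emph{active} at a point $p=p_L$ if $B_\sigma$
contains all the corresponding points $b_i$. In this case, $p\in B_\sigma$ and $|\sigma|<j$, because
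$b_i\notin\Sigma_p$. If $p\in B_\sigma$ and $\sigma$ is not active at $p$, then $B_\sigma$ meets none of the balls
$D_i$. It follows that the set
\[
X_\sigma=(B_\sigma\times\{o\})\cup\bigcup\bigl\{\{p\}\times Q:\sigma\text{ is active at }p\bigr\}
\]
is closed. We have $X_\varnothing=X$, and $X_\sigma=\varnothing$ for $|\sigma|=n+1$.

For every immediate extension $\tau$ of $\sigma$, the set $X_\tau$ is a partition in $X_\sigma$ between
$\{f_\tau\pi>0\}$ and $\{f_\tau\pi<0\}$. Indeed, let $(p,y)\in X_\sigma\setminus X_\tau$ and $f_\tau(p)=0$. Then
$y\ne o$, and $\sigma$ is active at $p$, while $\tau$ is not. So $f_\tau$ has a constant nonzero sign on the balls
associated with $p$. We assign $(p,y)$ to the side with this sign; its neighborhood
$X_\sigma\cap\psi_p^{-1}(Q\setminus\{o\})$ then lies on the same side.

We prove by downward induction on $|\sigma|$ that $\Ind X_\sigma\le n-|\sigma|$. Let $l=n-|\sigma|\ge0$, and let $E$
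and $F$ be disjoint closed subsets of $X_\sigma$. The set $S=\pi(E)\cap\pi(F)$ is finite. Otherwise, it would contain
points $p_k\ne p$ with $p_k\to p$ and $\varphi_p(p_k)\to y$ for some $p$ and $y$, and we would have
$(p,y)\in E\cap F$.

Let $p\in S$. Then $\sigma$ is active at $p$, so $\dim Q\le l$. One of the two sets does not contain $(p,o)$; assume
that this is $F$ (in the other case, interchange $E$ and $F$ in the treatment of $p$). Choose
$g\colon Q\to\mathbb R$ so that $g(o)>0$, $\dim g^{-1}(0)\le l-1$, and the function $h=g\psi_p$ is positive on
$E\cap\pi^{-1}(p)$ and negative on $F\cap\pi^{-1}(p)$. By compactness, $h$ has these signs on $E$ and $F$ over an open
neighborhood $O_p$ of $p$. We take the sets $O_p$, $p\in S$, pairwise disjoint. Choose $i_0$ so that the balls $D_i$
associated with $p$ lie in $O_p$ for $i\ge i_0$, and consider the closed set
\[
R_p=X_\sigma\cap\pi^{-1}\Bigl(\{p\}\cup\bigcup_{i\ge i_0}D_i\Bigr).
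\]
Since $g(o)>0$, the set $F\cap R_p$ is the part of $F$ over $O_p\setminus\bigcup_{i<i_0}D_i$. Hence it is clopen
in~$F$.

For $i\ge i_0$, the closed sets
\[
D_i\cap\pi\bigl(F\cup\{h\le-1/i\}\bigr)\quad\text{and}\quad
(B\setminus\Int D_i)\cup\pi\bigl(E\cup\{h\ge1/i\}\bigr)
\]
are disjoint, because $h=g\varphi_p\pi$ over $D_i$. Choose an immediate extension $\tau_i$ of $\sigma$ such that
$f_{\tau_i}$ is negative on the first set and positive on the second. Let $V_i$ be the negative side of $X_{\tau_i}$
in $X_\sigma$. The compact set $V_i\cup X_{\tau_i}$ lies over $\Int D_i$, and $h<1/i$ on it. Moreover, $V_i$ contains
all points of $X_\sigma$ over $D_i$ at which $h\le-1/i$. Put
\[
G_p=\bigl(\{p\}\times\{g<0\}\bigr)\cup\bigcup_{i\ge i_0}V_i,\qquad
P_p=\bigl(\{p\}\times g^{-1}(0)\bigr)\cup\bigcup_{i\ge i_0}X_{\tau_i}.
\]
The properties just listed show that $G_p$ is open in $X_\sigma$ and that $P_p$ and $G_p\cup P_p$ are closed. We have
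$F\cap R_p\subseteq G_p$ and $G_p\cup P_p\subseteq R_p\setminus E$. By Statement~\ref{s5} and the induction
hypothesis, $\Ind P_p\le l-1$.

Add $R_p$ to $E$ and delete it from $F$. Having treated every $p\in S$ in this way, we obtain closed sets $E'$ and
$F'$ with disjoint projections to $B$. So $X_\tau$ is a partition between $E'$ and $F'$ for some immediate extension
$\tau$ of $\sigma$. Removing the sets $P_p$ from its sides and transferring each $G_p$ to the opposite side, we see
that $X_\tau\cup\bigcup_{p\in S}P_p$ is a partition between $E$ and $F$. It is a finite disjoint union of compacta of
dimension $\Ind$ at most $l-1$. This completes the induction, and $\Ind X\le n$.
\end{proof}

Theorem~\ref{t3} is derived from the following statement.

\begin{statement}
\label{s6}
Let $A$ be a closed subset of a compactum $Z$, and let $m,n\ge1$. Suppose that all closed subsets of $Z$ disjoint from
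$A$ have dimension $\Ind$ at most $n$. Suppose also that a closed neighborhood $N$ of $A$ admits a light map $\psi$,
injective on $A$, to a compactum $Y$ with $\Ind Y\le m$. Then $\Ind Z\le n+m-1$.
\end{statement}

\begin{proof}
Let $E$ and $F$ be disjoint closed subsets of $Z$. We use induction on $m$.

If $m=1$, then $\ind N\le1$, whence $\Ind N\le1$. Take a partition $G$ in $N$ between $A$ and $N\setminus\Int N$ with
$\Ind G\le0$. It splits $Z$ into closed sets $Z_1\subseteq N$ and $Z_2\subseteq Z\setminus A$ with $Z_1\cap Z_2=G$.
Write $G$ as the union of disjoint closed sets $G_E\supseteq E\cap G$ and $G_F\supseteq F\cap G$. In each $Z_i$,
choose a partition $P_i$ between the traces of $E\cup G_E$ and $F\cup G_F$ with $\Ind P_i\le n-1$. The sets $P_1$ and
$P_2$ are disjoint, and their union is a partition in $Z$ between $E$ and $F$.

Let $m>1$. Choose a partition $Y'$ in $Y$ between $\psi(E\cap A)$ and $\psi(F\cap A)$, with sides $U$ and $V$, such
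that $\Ind Y'\le m-1$. Choose an open set $O$ with $A\subseteq O\subseteq N$ such that
$\psi(E\cap\overline O)\subseteq U$ and $\psi(F\cap\overline O)\subseteq V$. Put $U'=O\cap\psi^{-1}(U)$ and
$V'=O\cap\psi^{-1}(V)$. Then $E\cap\overline{V'}=F\cap\overline{U'}=\varnothing$, so $E$ and $F$ have disjoint open
neighborhoods $U''$ and $V''$ which miss $V'$ and $U'$, respectively. The complement $Z'$ of
$U'\cup U''\cup V'\cup V''$ is a partition between $E$ and $F$, and $\psi(Z'\cap O)\subseteq Y'$. By the induction
hypothesis applied to $Z'$ and $A\cap Z'$, we have $\Ind Z'\le n+m-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $E$ and $F$ be disjoint closed subsets of $X\times I$. By the Stone--Weierstrass theorem, there is a polynomial
$h(x,t)$ in $t$ with coefficients in $C(X)$ such that $h>1$ on $E$ and $h<-1$ on $F$. Choose an integer $k$ with
$|\partial h/\partial t|<2k$ everywhere, and let $s\colon I\to J$ be the piecewise linear function with vertices
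$s(i/k)=(-1)^i$. Then
\[
Z=\{(x,t):h(x,t)=s(t)\}
\]
is a partition between $E$ and $F$. The function $h-s$ is strictly monotone in $t$ on each interval
$[i/k,(i+1)/k]$, so the part $Z_i$ of $Z$ over this interval projects injectively to $X$. In particular, the
projection $Z\to X$ is light, and $\ind Z\le\ind X$. This proves the first assertion.

Let $\Ind X=n\ge1$. The sets $Z_i$ with even indices are pairwise disjoint, and so are those with odd indices. Let $A$
be the union of the former. Any closed set disjoint from $A$ lies in the union of the latter and has dimension $\Ind$
at most $n$. Take disjoint closed neighborhoods in $Z$ of the sets $Z_i$ with even indices and project them to
different copies of $X$. This gives a light map, injective on $A$, to a finite topological sum of copies of $X$. By
Statement~\ref{s6}, $\Ind Z\le2n-1$.
\end{proof}

Let $\mu(n)$ denote the largest value of $\Ind(X\times I)$ for compacta $X$ with $\Ind X=n$. We have shown that
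$\mu(1)=2$, $\mu(2)=4$, and
\[
5r+3\le\mu(4r+2)\le8r+4\qquad\text{for } r\ge1 .
\]
Thus, the largest possible excess in \eqref{prod} for $Y=I$ grows linearly with the dimension of $X$. Our estimates
do not determine it exactly.

\begin{problem}
Find $\mu(n)$ for $n\ge3$. Is it true that $\mu(n)=2n$?
\end{problem}

\end{document}
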